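\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\DeclareMathOperator{\Reg}{Reg}
\DeclareMathOperator{\Bin}{Bin}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bp}{\bar p}

\title{The Distribution of the Total Number of Branches\\ in Binary Trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The register function (or Horton--Strahler number) partitions a binary tree into
branches. Hackl, Heuberger and Prodinger determined the expected number of
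branches in a random tree of size $n$ and left the variance open. We determine
the distribution. An asymptotic formula, with a varying exponent and a periodic
factor, counts the trees with a prescribed number of branches. It holds uniformly
as long as the distance of this number from $n$ and $2n$ is of larger order than
$\log^4 n\,(\log\log n)^2$, and this threshold is best possible.

We also expand the variance and all higher cumulants up to an error that tends to
zero. The variance is $4n/27$ plus a logarithmic term with a fluctuating
coefficient and a periodic function.
\end{abstract}

\section{Introduction}

A binary tree is a leaf $\square$ or an inner node carrying an ordered pair of
binary trees. Its size is the number of inner nodes, and there are
$C_n=\frac1{n+1}\binom{2n}{n}$ trees of size $n$. The register function assigns a
label to every node, and the maximal chains of equally labeled nodes are the
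\emph{branches} of the tree. Let $X_n$ be the number of branches of a uniformly
random tree of size $n$. Hackl, Heuberger and Prodinger
\cite[Theorem~2]{HHP16}, \cite{HHP18} proved that
\begin{equation}\label{eq:mean}
 \E X_n=\frac{4n}{3}+\frac16\log_4 n+c_*+\delta(\log_4 n)
 +O\Big(\frac{\log n}{n}\Big),
\end{equation}
where $c_*$ is an explicit constant and, with $\chi_k=2\pi ik/\log 2$,
\[
 \delta(x)=\frac1{\log 2}\sum_{k\ne0}\Gamma\Big(\frac{\chi_k}{2}\Big)
 \zeta(\chi_k-1)(\chi_k-1)e^{2\pi ikx}.
\]
They point out that their approach does not give the variance, because the
numbers of branches with different labels are correlated.

Our goal is to pass from the expectation to the whole distribution. Let $a_{n,j}$
be the number of trees of size $n$ with $n+1+j$ branches. For $n\ge1$, only
$1\le j\le n$ can occur. We will see that $a_{n,j}$ is governed by the numbers
\[
 T_{n,j}=\frac{2n}{n+j}\binom{n+j}{2j}2^{n-j}.
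\]

Section~\ref{sec:profiles} recalls the tree reduction, discusses earlier work and
introduces a weighted model. This already yields
$\log a_{n,j}=\log T_{n,j}+O(\log^2n)$ for all $j<n$ that occur.

In Section~\ref{sec:counting} we prove our main result, Theorem~\ref{thm:main}:
the quotient $a_{n,j}/T_{n,j}$ is asymptotically a power of $n$ times a periodic
function, both depending on $j/n$. Section~\ref{sec:ends} treats the two ends of
the range. For small $j$ an elementary formula takes over. For $j$ close to $n$
the binary digits of $n+1$ interfere, and Theorem~\ref{thm:sharp} shows that the
range of Theorem~\ref{thm:main} is optimal. In the last
$O(\log^4n\,(\log\log n)^2)$ values of $j$ we only have the logarithmic estimate.

Section~\ref{sec:cumulants} extends \eqref{eq:mean} to all cumulants and, in
particular, gives the variance.

Throughout, $n$ is large, and $\Bin(m,p)$ denotes a binomial random variable.
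Implied constants are absolute unless stated otherwise; in particular, they do
not depend on $j$ or on the parameter $q$ introduced below.

\section{Tree Reductions and Profiles}\label{sec:profiles}

The register function is given by $\Reg(\square)=0$ and the following rule. If
the two subtrees of $t$ have values $r_1$ and $r_2$, then
$\Reg(t)=\max\{r_1,r_2\}$ for $r_1\neq r_2$, and $\Reg(t)=r_1+1$ for $r_1=r_2$.
Every node is labeled with the value of the subtree rooted there. An $r$-branch
is a branch with label $r$.

The reduction $\Phi$ deletes the leaves of a tree $t\ne\square$, merges every node
having one child with that child, and turns the childless nodes into leaves. We
use three facts from \cite[Section~2]{HHP18}. First, $\Phi^r(t)=\square$ if and
only if $\Reg(t)=r$. Second, the $r$-branches of $t$ correspond to the leaves of
$\Phi^r(t)$. Third, the trees reducing to a given tree of size $\ell$ have the
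generating function $(z/(1-2z))^{2\ell+1}$.

The \emph{profile} of $t$ is the sequence $\bn=(n_0,\dots,n_R)$ of the sizes of
$t,\Phi(t),\dots,\Phi^R(t)=\square$. Thus the profiles of size $n$ are the
sequences of nonnegative integers with $n_0=n$, $n_R=0$ and
\[
 d_i:=n_i-1-2n_{i+1}\ge0\qquad(0\le i<R).
\]
In particular, $R\le\log_2(n+1)$. A tree with profile $\bn$ has $n+1+J$ branches,
where
\[
 J=\sum_{i=1}^R(n_i+1)=n-\sum_{i<R}d_i,
\]
and the number of such trees is $\prod_{i<R}2^{d_i}\binom{n_i-1}{d_i}$.

This product formula goes back to Shreve's work on river networks \cite{Shreve}.
The register function itself was analyzed by Flajolet, Raoult and Vuillemin
\cite{FRV} and by Kemp \cite{Kemp}. For \emph{fixed} $r$, much is known about the
number of $r$-branches: expectation and variance \cite{Moon,YaYa,HHP18},
asymptotic normality \cite{WW,Yam17,HHP18}, and large deviations on the
exponential scale \cite{WW,Yam19}. See \cite{KZ} for a survey.

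For the total number of branches, \eqref{eq:mean} is the most precise earlier
result known to us. Note, however, that $X_n$ is an additive functional: besides
the leaves, it counts the nodes whose children have equal labels. Janson's
theorem \cite[Theorem~1.5]{Janson} gives asymptotic normality and a variance
$\gamma^2n+o(n)$ for additive functionals whose toll is small on average. We
therefore do not regard the central limit theorem on its own as new. That theorem
does not address point probabilities, large deviations or lower-order terms.

\subsection{A weighted model}

For $0<q<1/2$ we write
\[
 p=2q,\qquad \bp=1-p,\qquad \mu=\frac q{1-q},\qquad M=np\bp,
\]
and we give a tree of size $n$ the weight $(\bp/2)^{n-J}p^{2J}$. For $q=1/4$, all
trees of size $n$ have weight $4^{-n}$. The trees with profile $\bn$ have total
weight
\begin{equation}\label{eq:weight}
 w(\bn)=\prod_{i<R}p^2\,b(n_i,n_{i+1}),\qquad\text{where}\quad
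 b(m,\ell)=\binom{m-1}{2\ell}p^{2\ell}\bp^{\,m-1-2\ell}.
\end{equation}
Hence the total weight $f_n=f_n(q)$ of all trees of size $n$ satisfies
\begin{equation}\label{eq:rec}
 f_0=1,\qquad f_n=p^2\sum_{\ell\ge0}b(n,\ell)f_\ell\quad(n\ge1).
\end{equation}
Observe that $b(m,\ell)=\P(\Bin(m-1,p)=2\ell)$. We measure the deviations of a
profile from the binomial means by
\[
 y_i=2n_{i+1}-p(n_i-1)\qquad(0\le i<R).
\]
Summing over $i$ gives
\begin{equation}\label{eq:sumy}
 \sum_{i<R}y_i=(2-p)(J-\mu n)+O(R).
\end{equation}

\begin{proposition}\label{prop:crude}
We have $f_n\le1$. If $p\bp\ge1/n$, then the profile given by
$n_{i+1}=\lfloor q(n_i-1)\rfloor$ has weight at least $\exp(-O(\log^2n))$. In
particular, $f_n\ge\exp(-O(\log^2n))$.
\end{proposition}

\begin{proof}
The upper bound follows from \eqref{eq:rec} by induction. In the given profile,
$2n_{i+1}$ is within distance $3$ of a mode of $\Bin(n_i-1,p)$. A mode has
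probability at least $1/n$, and neighboring probabilities differ by a factor of
at most $n/(p\bp)\le n^2$. So each of the $O(\log n)$ factors in
\eqref{eq:weight} is at least $n^{-9}$.
\end{proof}

\subsection{A first estimate}

The numbers $T_{n,j}$ enter through the identity
\begin{equation}\label{eq:T}
 T_{n,j}\,(\bp/2)^{n-j}p^{2j}=\frac{2n}{n+j}\,\P\big(\Bin(n+j,p)=2j\big).
\end{equation}
Given $1\le j<n$, the natural choice is $q=j/(n+j)$. With $D=\min\{j,n-j\}$, it
gives
\begin{equation}\label{eq:choice}
 \mu n=j,\qquad (n+j)p=2j,\qquad D/4\le M\le 2D.
\end{equation}

\begin{proposition}\label{prop:log}
If $1\le j<n$ and $a_{n,j}>0$, then $\log a_{n,j}=\log T_{n,j}+O(\log^2n)$.
\end{proposition}

\begin{proof}
Take $q=j/(n+j)$. Then \eqref{eq:T} lies between $1/(2n+1)$ and $2$. As
$f_n\le1$, it suffices to find a profile with $J=j$ and weight at least
$\exp(-O(\log^2n))$.

Let $c$ be a large constant. If $D\le c\log n$, any profile with $J=j$ will do,
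because its weight is at least $\bp^{\,n-j}p^{2j}=\exp(-O(D\log n))$. Otherwise,
start from the profile in Proposition~\ref{prop:crude}. It has
$d_0,d_1\ge M/2-3$, and $J=j+O(\log n)$ by \eqref{eq:sumy}. Changing $n_1$ by
$O(\log n)$ therefore produces a profile with $J=j$, and every unit step changes
the weight by a factor $n^{O(1)}$.
\end{proof}

Stirling's formula turns this into a large deviation estimate with an explicit
rate function.

\begin{corollary}
Under the same assumptions, $\log\P(X_n=n+1+j)=-nI(j/n)+O(\log^2n)$, where
\[
 I(x)=(1+x)\log\frac2{1+x}+2x\log(2x)+(1-x)\log(1-x).
\]
\end{corollary}

\section{Counting Trees by the Number of Branches}\label{sec:counting}

To describe the quotient $a_{n,j}/T_{n,j}$, we put
\[
 \lambda=\frac1q,\qquad \alpha=2-\frac{\log2}{\log\lambda}\in(1,2),
 \qquad\text{so that}\quad q^{\alpha}=2q^2.
\]
We also need a branching process with immigration. Let $Z_0=0$, and let $Z_{r+1}$
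be the sum of $2Z_r+1$ independent geometric random variables on $\{1,2,\dots\}$
with success probability $p$. Then $q^r(Z_r+1/(2-2q))$ is a nonnegative
martingale, so $q^rZ_r$ converges almost surely to a random variable $W_q$.

\begin{theorem}\label{thm:main}
For each $0<q<1/2$ there is a positive continuous $1$-periodic function $\psi_q$
with Fourier coefficients
\begin{equation}\label{eq:fourier}
 \int_0^1\psi_q(x)e^{-2\pi ikx}\,dx
 =\frac{1}{\log\lambda}\,\E\,W_q^{\,\alpha-1-2\pi ik/\log\lambda}.
\end{equation}
There is a constant $c$ such that, whenever
$D=\min\{j,n-j\}\ge c\log^4n\,(\log\log n)^2$,
\begin{equation}\label{eq:main}
 a_{n,j}=\frac{2n}{n+j}\binom{n+j}{2j}2^{n-j}\,
 \frac{\psi_q(\log_\lambda n)}{n^{\alpha}}
 \bigg(1+O\Big(\frac{\log^2n\,\log D}{\sqrt D}\Big)\bigg)
 \qquad\text{with } q=\frac j{n+j}.
\end{equation}
\end{theorem}

\begin{remark}
The relative error tends to zero as soon as
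$D/(\log^4n\,(\log\log n)^2)\to\infty$. At the center $j=n/3$ we have $q=1/4$,
$\alpha=3/2$ and $\psi_{1/4}=1/\sqrt\pi$. As $j/n$ increases from $0$ to $1$, the
exponent $\alpha$ decreases from $2$ to $1$.
\end{remark}

The proof compares each profile with its neighbors. In the spirit of Stein's
method \cite{CGS}, this leads to an approximate difference equation for the
distribution of $J$, which is uniform in $q$.

\subsection{Shifting a profile}

There are $\exp(O(\log^2n))$ profiles of size $n$. By
Proposition~\ref{prop:crude} we can fix $c_0$ such that, with $K=c_0\log^2n$,
their number is at most $e^{K/8}$, and $f_n\ge e^{-K/8}$ whenever $p\bp\ge1/n$.
We call a profile \emph{heavy} if $w(\bn)\ge e^{-K}$.

In this subsection we assume $M\ge c_1K$, where $c_1$ is a sufficiently large
constant. Then
\begin{equation}\label{eq:light}
 \sum_{w(\bn)<2e^{-K}}w(\bn)=O(e^{-3K/4}f_n).
\end{equation}
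Let $M_i=Mq^i$, and let $h$ be the least index with $M_h<c_1K$. Thus $h\ge1$ and
$h=O(\log M)$. We write $\be_i$ for the $i$th unit vector.

\begin{proposition}\label{prop:shift}
Every heavy profile $\bn$ has $R>h$ and the following properties.
\begin{enumerate}
\item[(a)] $\sum_{i<R}|y_i|=O(\sqrt{KM})$ and $\sum_{h\le i<R}|y_i|=O(K)$.
\item[(b)] For $1\le i\le h$, both $\bn+\be_i$ and $\bn-\be_i$ are profiles, with
weights between $w(\bn)/2$ and $2w(\bn)$.
\item[(c)] The quotients $\Lambda_i=w(\bn+\be_i)/w(\bn)$ satisfy
\[
 M_{i-1}(\Lambda_i-1)=2(y_i-y_{i-1})+\varepsilon_i,
 \qquad\text{where}\quad\sum_{i=1}^h|\varepsilon_i|=O(K).
\]
\end{enumerate}
\end{proposition}

\begin{proof}
Put $m_i=n_ip\bp$. Bernstein's inequality gives
$b(n_i,n_{i+1})\le\exp(-y_i^2/(2m_i+2|y_i|))$. As $\bn$ is heavy,
\begin{equation}\label{eq:energy}
 \sum_{i<R}\frac{y_i^2}{m_i+|y_i|}\le2K.
\end{equation}
We have $\sum_{k\ge i}m_k\le2m_i$. By the Cauchy--Schwarz inequality,
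$S=\sum_{k\ge i}|y_k|$ therefore satisfies $S^2\le2K(2m_i+S)$, and hence
\begin{equation}\label{eq:tail}
 \sum_{k\ge i}|y_k|\le2K+2\sqrt{Km_i}.
\end{equation}
The relation $n_{i+1}=qn_i+(y_i-p)/2$ can be written as
$m_{i+1}/M_{i+1}-m_i/M_i=\bp(y_i-p)/M_i$. Consequently,
\[
 \Big|\frac{m_i}{M_i}-1\Big|\le\sigma_i:=\sum_{k<i}\frac{|y_k|+1}{M_k}.
\]
If $i<h$ and $\sigma_i\le1/2$, then $n_i>0$, and \eqref{eq:tail} gives
$|y_i|+1\le6\sqrt{KM_i}$. By induction and summation of a geometric series,
$\sigma_i\le21/\sqrt{c_1}\le1/2$ for all $i\le h$. In particular, $R>h$, and (a)
follows from \eqref{eq:tail}. We also obtain
$|y_h|+1\le6\sqrt{c_1}\,K\le6\sqrt{KM_{h-1}}$.

If $y=2\ell-p(m-1)$ and $|y|+2\le mp\bp/2$, then
\begin{equation}\label{eq:ratio1}
 \frac{b(m,\ell+1)}{b(m,\ell)}
 =\frac{(m-1-2\ell)(m-2-2\ell)p^2}{(2\ell+1)(2\ell+2)\bp^2}
 =1-\frac{2y}{mp\bp}+O\Big(\frac1{mp\bp}+\frac{y^2}{(mp\bp)^2}\Big).
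\end{equation}
Similarly, if $|y|+2\le m\bp/2$, then
\begin{equation}\label{eq:ratio2}
 \frac{b(m+1,\ell)}{b(m,\ell)}=\frac{m\bp}{m-2\ell}
 =1+\frac y{m\bp}+O\Big(\frac1{m\bp}+\frac{y^2}{(m\bp)^2}\Big).
\end{equation}
Now $\Lambda_i$ is the product of \eqref{eq:ratio1} at $(n_{i-1},n_i)$ and
\eqref{eq:ratio2} at $(n_i,n_{i+1})$. For $1\le i\le h$ we know that
\[
 n_{i-1}p\bp=M_{i-1}(1+O(\sigma_i)),\qquad
 n_i\bp=\tfrac12M_{i-1}(1+O(\sigma_i)),\qquad
 |y_{i-1}|,|y_i|\le\frac{6M_{i-1}}{\sqrt{c_1}}.
\]
So both formulas apply and both quotients are close to $1$. Moreover, $d_{i-1}$
and $d_i$ are large, so that $\bn\pm\be_i$ are profiles. Passing to $\bn-\be_i$
changes $y_{i-1}$ and $y_i$ by at most $2$, and the same reasoning applies there.
This proves (b), as well as the equation in (c) with
\[
 \varepsilon_i=O\Big(1+\frac{y_{i-1}^2+y_i^2}{M_{i-1}}
 +(|y_{i-1}|+|y_i|)\sigma_i\Big).
\]
Let $z_i=(|y_i|+1)/\sqrt{M_{\min\{i,h-1\}}}$. Then $\sum_{i\le h}z_i^2=O(K)$, by
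\eqref{eq:energy} and the bound on $y_h$. Since $q<1/2$,
\[
 \varepsilon_i=O\Big(1+z_{i-1}^2+z_i^2
 +(z_{i-1}+z_i)\sum_{k<i}2^{-(i-k)/2}z_k\Big).
\]
Using $2z_iz_k\le z_i^2+z_k^2$, we see that the sum over $i$ is $O(h+K)=O(K)$.
\end{proof}

Let $P_j=a_{n,j}(\bp/2)^{n-j}p^{2j}/f_n$ be the probability of $J=j$ in the
weighted model. For a function $Y$ of the profile, write
\[
 \langle Y\rangle_j=\frac1{f_n}\sum_{\bn\text{ heavy},\ J(\bn)=j}w(\bn)Y(\bn).
\]
The map $\bn\mapsto\bn+\be_i$ sends the heavy profiles with $J=j$ injectively to
profiles with $J=j+1$. By (b), its image contains all those of weight at least
$2e^{-K}$. In view of \eqref{eq:light},
\[
 P_j=\langle1\rangle_j+O(e^{-3K/4}),\qquad
 P_{j+1}=\langle\Lambda_i\rangle_j+O(e^{-3K/4}).
\]
Hence $P_{j+1}\le2P_j+O(e^{-3K/4})$, and (c) yields
\begin{equation}\label{eq:identity}
 M_{i-1}(P_{j+1}-P_j)=\langle2(y_i-y_{i-1})+\varepsilon_i\rangle_j+O(ne^{-3K/4})
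 \qquad(1\le i\le h).
\end{equation}
We now add these identities in two different ways.

\begin{proposition}\label{prop:llt}
Let $s^2=M/(4(1-q)^3)$. If $M\ge c_2\log^4n\,(\log\log n)^2$ for a sufficiently
large constant $c_2$, then uniformly in $j$,
\[
 P_j=\frac1{\sqrt{2\pi}\,s}\bigg(\exp\Big(-\frac{(j-\mu n)^2}{2s^2}\Big)
 +O\Big(\frac{\log^2n\,\log M}{\sqrt M}\Big)\bigg).
\]
\end{proposition}

\begin{proof}
Put $x_j=j-\mu n$ and $\eta=hK/s$. By assumption, $\eta$ is small. Multiply
\eqref{eq:identity} by $i$ and sum over $1\le i\le h$. On the left,
$\sum iM_{i-1}=M/(1-q)^2+O(hK)$. On the right, a heavy profile with $J=j$ has
\[
 \sum_{i=1}^hi(y_i-y_{i-1})=hy_h-\sum_{i<h}y_i=-2(1-q)x_j+O(hK),
\]
by \eqref{eq:sumy} and Proposition~\ref{prop:shift}(a). For $|x_j|\le n$, this
gives
\begin{equation}\label{eq:stein}
 s^2(P_{j+1}-P_j)=-x_jP_j+O(hKP_j+e^{-K/2}).
\end{equation}

Again by \eqref{eq:sumy} and (a), there is a constant $c\ge1$ such that all heavy
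profiles have $J$ in the set $\mathcal J=\{j:|x_j|\le cs\sqrt K\}$. The mass
outside $\mathcal J$ is therefore $O(e^{-3K/4})$. On $\mathcal J$ we have
$x_j^2/s^2=O(K)$, so \eqref{eq:stein} takes the form
\[
 P_{j+1}=\theta_jP_j+O(e^{-K/2}),\qquad
 \theta_j=\exp\Big(-\frac{x_j}{s^2}+O\Big(\frac\eta s\Big)\Big).
\]
We iterate this relation from $j_0=\lceil\mu n\rceil$ in both directions. A
product of $k$ consecutive factors $\theta_j$ with $j\ge j_0$, or of $k$
consecutive factors $1/\theta_j$ with $j<j_0$, is at most
$\exp(-\binom k2/s^2+O(k\eta/s))=O(1)$. So the additive errors are not amplified,
and for $j\in\mathcal J$ we obtain
\begin{align*}
 P_j&=P_{j_0}\exp\Big(-\frac{x_j^2}{2s^2}+O\Big(\eta\,\frac{|x_j|+1}{s}\Big)\Big)
 +O(ne^{-K/2})\\
 &=P_{j_0}\Big(e^{-x_j^2/(2s^2)}+O\big(\eta\,e^{-x_j^2/(4s^2)}\big)\Big)
 +O(ne^{-K/2}).
\end{align*}
Summation over $\mathcal J$ shows that $\sqrt{2\pi}\,sP_{j_0}=1+O(\eta)$, and the
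claim follows.
\end{proof}

The case $q=1/4$ is the local limit law for uniformly random trees.

\begin{corollary}
Uniformly in $k$,
\[
 \P(X_n=k)=\sqrt{\frac{27}{8\pi n}}\,\exp\Big(-\frac{27(k-4n/3)^2}{8n}\Big)
 +O\Big(\frac{\log^3n}{n}\Big).
\]
\end{corollary}

\begin{proposition}\label{prop:smooth}
If $M\ge c_1K$, then $f_{n+1}/f_n=1+O(\log^2n/(n\bp))$.
\end{proposition}

\begin{proof}
Sum \eqref{eq:identity} over $0\le j\le n$ and $1\le i\le h$. The left side
vanishes, and the right side telescopes. As $y_h=O(K)$, we find
$\sum_j\langle y_0\rangle_j=O(K)$.

The profiles of size $n+1$ with $2n_1=n$ have total weight at most
$p^n\le e^{-n\bp}\le e^{-K}$. All others arise from a profile of size $n$ by
increasing $n_0$, which multiplies the weight by $n\bp/(n-2n_1)\le n$. By
\eqref{eq:light}, only heavy profiles matter. For these, $y_0^2=O(Kn\bp)$, so the
factor is $1+y_0/(n\bp)+O(K/(n\bp))$ by \eqref{eq:ratio2}. Averaging proves the
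claim.
\end{proof}

\subsection{The periodic factor}

\begin{proposition}\label{prop:periodic}
For $x>0$, the limit
\[
 \Psi_q(x)=\lim_{r\to\infty}(2q^2)^{-r}f_{\lfloor x\lambda^r\rfloor}
\]
exists and equals $x^{-\alpha}\psi_q(\log_\lambda x)$, where $\psi_q$ is
positive, continuous, $1$-periodic and satisfies \eqref{eq:fourier}. If $x\ge2$
and $xp\bp\ge c_3\log^4x$ for a sufficiently large constant $c_3$, then
\begin{equation}\label{eq:fPsi}
 \Psi_q(x)=f_{\lfloor x\rfloor}\Big(1+O\Big(\frac{\log^2x}{\sqrt{x\bp}}\Big)\Big).
\end{equation}
\end{proposition}

\begin{proof}
Let $x$ be as in the last statement, and put $V=x\bp$ and
$N=\lfloor\lambda x\rfloor$. We apply \eqref{eq:rec} to $f_N$. The variable
$\Bin(N-1,p)$ has mean $2x+O(1)$ and variance at most $2V$. By Bernstein's
inequality, the indices with $|\ell-x|>V/2$ have total mass $O(e^{-V/10})$ under
$b(N,\cdot)$. They are negligible, because
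$f_\ell\le1\le\exp(O(\log^2x))f_{\lfloor x\rfloor}$. For the other indices,
Proposition~\ref{prop:smooth} gives
\[
 f_\ell=f_{\lfloor x\rfloor}\exp\big(O\big((|\ell-x|+1)V^{-1}\log^2x\big)\big).
\]
In this range the binomial tails are sub-Gaussian on the scale $\sqrt V$.
Furthermore, $\sum_\ell b(N,\ell)=\frac12(1+(1-2p)^{N-1})=\frac12+O(e^{-V})$. We
conclude that
\[
 f_{\lfloor\lambda x\rfloor}=2q^2f_{\lfloor x\rfloor}
 \big(1+O(\log^2x/\sqrt{x\bp})\big).
\]
The hypothesis on $x$ is inherited by $\lambda x,\lambda^2x,\dots$, and the errors
decrease geometrically. This proves \eqref{eq:fPsi}. It also shows that the limit
exists for all $x>0$, locally uniformly, and is positive. The approximating step
functions have jumps tending to zero by Proposition~\ref{prop:smooth}, so
$\Psi_q$ is continuous. Periodicity follows from
$\Psi_q(\lambda x)=2q^2\Psi_q(x)=\lambda^{-\alpha}\Psi_q(x)$.

It remains to prove \eqref{eq:fourier}. Since
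$\P(Z_{r+1}=m\mid Z_r=\ell)=p\,b(m,\ell)$, equation \eqref{eq:weight} shows that
$f_n=\sum_{R\ge0}p^R\,\P(Z_R=n)$. For a continuous function $\varphi$ with
compact support in $(0,\infty)$, it follows that
\[
 \sum_nq^r(2q^2)^{-r}f_n\,\varphi(nq^r)
 =\sum_{k\ge-r}p^k\,\E\,\varphi(\lambda^k\cdot q^{r+k}Z_{r+k}).
\]
Let $r\to\infty$. The left side tends to $\int\Psi_q\varphi$. On the right, with
constants depending on $q$ and $\varphi$, the summands are $O(p^k)$ for $k\ge0$,
and they are $O(p^k\lambda^k)=O(2^k)$ for $k<0$ by Markov's inequality. Dominated
convergence gives
\[
 \Psi_q(x)\,dx=\sum_{k\in\mathbb Z}p^k\,\P(\lambda^kW_q\in dx)
 \qquad\text{on }(0,\infty).
\]
Integrate $x^{\alpha-1-2\pi im/\log\lambda}$ over $[1,\lambda)$ against both
sides. As $p\lambda^{\alpha-1}=1$, the result is \eqref{eq:fourier} with $k=m$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $q=j/(n+j)$ and recall \eqref{eq:choice}. Propositions~\ref{prop:llt}
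and~\ref{prop:periodic} give
\[
 a_{n,j}(\bp/2)^{n-j}p^{2j}=f_nP_j
 =\frac{\Psi_q(n)}{\sqrt{2\pi}\,s}
 \Big(1+O\Big(\frac{\log^2n\,\log D}{\sqrt D}\Big)\Big),
\]
where $s^2=j(n-j)(n+j)/(2n^2)$. By Stirling's formula, \eqref{eq:T} equals
$(1+O(1/D))/(\sqrt{2\pi}\,s)$. Dividing yields \eqref{eq:main}.
\end{proof}

\subsection{The ends of the range}\label{sec:ends}

At the lower end, the trees with register function $2$ dominate. The following
formula overlaps with Theorem~\ref{thm:main}. Only $a_{n,1}=2^{n-1}$ and
$a_{n,2}=0$ are excluded.

\begin{proposition}
For $3\le j\le n^{1/3}$, we have
$a_{n,j}=2^{n-j}\binom{n-1}{2j-4}(1+O(j^4/n^2))$.
\end{proposition}

\begin{proof}
One reduction step gives
\[
 a_{n,j}=\sum_{\ell}2^{n-1-2\ell}\binom{n-1}{2\ell}a_{\ell,j-1-\ell},
\]
where only $1\le\ell\le j-2$ contribute. The summand $\ell=j-2$ is the main term.
For $\ell=j-2-i$ with $i\ge1$, a second reduction step shows that
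\[
 a_{\ell,i+1}\le\sum_{m\le i}2^{\ell-1-2m}\binom{\ell-1}{2m}C_m\le2^\ell j^{2i}.
\]
The corresponding summand is thus at most $2(8j^4/(n-2j)^2)^i$ times the main
term.
\end{proof}

At the upper end, the restriction in Theorem~\ref{thm:main} is necessary,
including the iterated logarithm.

\begin{theorem}\label{thm:sharp}
Let $\kappa>0$ be arbitrary. With $q=j/(n+j)$, the relation
$a_{n,j}\sim T_{n,j}\,n^{-\alpha}\psi_q(\log_\lambda n)$ does not hold uniformly
in the range $\min\{j,n-j\}\ge\kappa\log^4n\,(\log\log n)^2$.
\end{theorem}

\begin{proof}
Constants in this proof may depend on $\kappa$. Let $L$ be an integer tending to
infinity, and let $u$ be the power of two with $L^2/120<u\le L^2/60$. Let $k$ be
minimal with $D:=2^{k+1}u\ge\kappa L^4\log^2L$, so that $D\asymp L^4\log^2L$ and
$k\asymp\log L$. We choose
\[
 n+1=2^L+k2^ku
\]
and consider $j=n-d$ for $D\le d\le2D$. These values lie in the stated range. Put
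$q_d=(n-d)/(2n-d)$ and $\gamma(d)=\log f_n(q_d)$. For $q=q_d$ we have
$\bp=2^{-L-1}d\,(1+O(L^52^{-L}))$.

We first show that $\gamma$ drops steeply. With $N_i=n_i+1$, every profile
satisfies
\begin{equation}\label{eq:digits}
 N_0=2^rN_r+\sum_{i<r}2^id_i,\qquad
 N_r=2^{R-r}+\sum_{r\le i<R}2^{i-r}d_i\qquad(r\le R).
\end{equation}
Also, $b(n_i,n_{i+1})=\P(\Bin(n_i-1,\bp)=d_i)$. Consider the Markov chain that
draws $d_i$ from this binomial distribution and is killed if $n_i-1-d_i$ is odd.
The weight of a set of profiles is at most its probability under this chain.

\emph{Step 1: $\gamma(d)\ge-3u$ for $D\le d\le D+\sqrt{DL}$.} Take the profile
with $R=L$, with $d_i=2^{k-i}u=2^{-i-1}D$ for $i<k$, and with $d_i=0$ for
$i\ge k$. It has size $n$ by \eqref{eq:digits}. For $i<k$, the binomial mean is
$2^{-i-1}d+o(1)$, so Stirling's formula gives
$\log b(n_i,n_{i+1})\ge-O(\log D+2^{-i}L)$. These terms add up to $o(u)$. The
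remaining factors of the weight have a product of at least
$p^{2L+2^{L-k+1}}=\exp(-(2+o(1))u)$.

\emph{Step 2: $\gamma(d^*)\le-4u$ for $d^*=D+\lceil6D/k\rceil$.} All binomial means
are $o(L^5)$, so the probability that some $d_i$ exceeds $L^5$ is at most
$Le^{-L^5}$. Let $r=\lfloor L/2\rfloor$. For the other profiles,
\eqref{eq:digits} implies $R>r$ and $N_r\ge2^{L-r}-L^5$. There are two cases.

If $N_r\ge2^{L-r}$, then $N_i\ge2^{L-i}$ for $i\le k$, and hence
$\sum_{i<k}2^{i-k}d_i\le ku$. For $x\ge0$ we have
$\E e^{-x\Bin(m,\bp)}\le\exp(-m\bp(x-x^2/2))$. Using this with $x=2^{i-k}$ at each
level $i<k$, we bound the probability of this case by
\[
 \exp\Big(ku-\sum_{i<k}(2^{L-i}-2)\bp\,\big(2^{i-k}-2^{2(i-k)-1}\big)\Big)
 \le\exp\Big(ku-u\Big(1+\frac6k\Big)\Big(k-\frac12\Big)+o(1)\Big)\le e^{-5u}.
\]

If $N_r<2^{L-r}$, then the binary expansion of $N_r$ has at least
$L-r-O(\log L)$ ones. By \eqref{eq:digits}, this forces
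$\sum_{i\ge r}d_i\ge L/3$. The levels $i\ge r$ involve at most $2^{L-r+1}$
Bernoulli trials. So this case has probability at most
\[
 (2^{L-r+1}\bp)^{L/3}=2^{-(1/6+o(1))L^2}\le e^{-5u}.
\]
Altogether, $f_n(q_{d^*})\le3e^{-5u}$.

\emph{Step 3: the drop contradicts the asymptotic formula.} Since
$(d^*-D)/\sqrt D\asymp L^2\asymp u$, there is a constant $\theta>0$ with
$\theta(d^*-D)/\sqrt D<u$. Let $\hat d$ minimize
$\gamma(d)+\theta(d-D)/\sqrt D$ over the integers in $[D,2D]$. By Step~2, the
minimum is less than $-3u$. Step~1 then gives $\hat d>D+\sqrt{DL}$, and
Proposition~\ref{prop:crude} gives $\hat d-D=O(L^2\sqrt D)=o(D)$.

Fix $A>0$, and let $d=\hat d+x\sqrt D$ be an integer with $|x|\le A$. For large
$L$, we have $d\in[D,2D]$, and thus $\gamma(d)\ge\gamma(\hat d)-\theta x$. Suppose
that the asymptotic formula holds uniformly. As $D/\log^4n\to\infty$,
\eqref{eq:fPsi} then gives $a_{n,n-d}\sim T_{n,n-d}\,e^{\gamma(d)}$. Now use the
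weights belonging to $q_{\hat d}$. By \eqref{eq:T} and the local normal
approximation of the binomial distribution,
\[
 P_{n-d}\sim e^{\gamma(d)-\gamma(\hat d)}\,\P\big(\Bin(2n-d,\bp)=d\big)
 \ge(1+o(1))\frac{e^{-x^2/2-\theta x}}{\sqrt{2\pi D}}.
\]
These probabilities have a sum of at most $1$, so
$(2\pi)^{-1/2}\int_{-A}^Ae^{-x^2/2-\theta x}\,dx\le1$. Letting $A\to\infty$ yields
$e^{\theta^2/2}\le1$, which is false.
\end{proof}

This settles the range of validity of \eqref{eq:main}. We now return to uniformly
random trees, where generating functions give finer information.

\section{The Variance and Higher Cumulants}\label{sec:cumulants}

Let $q=q(\tau)=(\sqrt{e^{2\tau}+8e^\tau}-e^\tau)/8$, so that $2p^2/\bp=e^\tau$ and
$q(0)=1/4$. Then
\begin{equation}\label{eq:mgf}
 \E e^{\tau X_n}=\frac{e^{(n+1)\tau}f_n}{C_n(\bp/2)^n}.
\end{equation}

\begin{theorem}\label{thm:cumulants}
The function $\psi_{q(\tau)}(x)$ is infinitely differentiable in $(\tau,x)$ for
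real $\tau$ near $0$. For fixed $r\ge1$, the $r$th cumulant of $X_n$ equals
\begin{equation}\label{eq:cumulants}
 \frac{d^r}{d\tau^r}\Big[(n+1)\tau-n\log(1-2q)+Y\log2+\log\psi_q(Y)\Big]_{\tau=0}
 +O_r\Big(\frac{\log^rn}{n}\Big),
\end{equation}
where $q=q(\tau)$ and $Y=\log n/\log(1/q)$. In particular,
\begin{equation}\label{eq:variance}
 \V X_n=\frac{4n}{27}
 +\Big(\frac1{18\log2}-\frac1{27}+\frac{\delta'(\log_4n)}{3\log2}\Big)\log_4n
 +\delta_2(\log_4n)+O\Big(\frac{\log^2n}{n}\Big).
\end{equation}
Here $\delta$ is the fluctuation from \eqref{eq:mean}, and
$\delta_2(x)=\partial_\tau^2\log\psi_{q(\tau)}(x)|_{\tau=0}$ is smooth and
$1$-periodic.
\end{theorem}

\begin{remark}
For $r\ge2$, the main term of \eqref{eq:cumulants} is a multiple of $n$ plus a
polynomial in $\log_4n$ of degree at most $r-1$ with periodic coefficients. This
is because $\psi_{1/4}$ is constant.
\end{remark}

The proof linearizes a functional equation at a repelling fixed point. This idea
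was used by Odlyzko \cite{Odlyzko} to count $2,3$-trees and was developed further
in \cite{Teufl,Kutsenko}. We combine it with the contours of singularity analysis
\cite{FO}. The additional difficulty here is that the multiplier depends on
$\tau$. For complex $\tau$, the domain of analyticity that we obtain spirals
around the fixed point, so we let $\Im\tau$ shrink with $n$.

\begin{proof}
We allow complex $q$ near $1/4$. By \eqref{eq:rec}, the function
$F(z)=\sum_nf_nz^n$ satisfies
\begin{equation}\label{eq:functional}
 F(z)=1+p\,g(z)F(\phi(z)),\qquad g(z)=\frac{pz}{1-\bp z},\quad \phi(z)=g(z)^2.
\end{equation}
Let $\mathcal A$ be the open set of pairs $(z,q)$ for which the orbit of $z$ under
$\phi$ avoids the pole of $g$ and converges to $0$. Iterating
\eqref{eq:functional} continues $F$ holomorphically to $\mathcal A$. For $q=1/4$,
the substitution $z=4u/(1+u)^2$ maps the unit disk onto
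$\Omega=\mathbb C\setminus[1,\infty)$ and turns $\phi$ into $u\mapsto u^2$, as in
\cite{HHP18}. Hence, for each compact subset of $\Omega$, all of its points $z$
satisfy $(z,q)\in\mathcal A$ once $q$ is close enough to $1/4$.

\emph{The singular expansion.} We have $\phi(1)=1$ and $\phi'(1)=\lambda$. By
Koenigs' linearization theorem with parameters \cite[\S8]{Milnor}, there is a
function $S(\xi)=1-\xi+O(\xi^2)$, holomorphic near $(\xi,q)=(0,1/4)$, with
$\phi(S(\xi))=S(\lambda\xi)$. For $q=1/4$ it is $S(\xi)=1/\cosh^2\sqrt\xi$. Put
\[
 G(\xi)=\prod_{i\ge1}g(S(q^i\xi))=\sum_{k\ge0}g_k\xi^k,\qquad
 A(\xi)=\sum_{k\ge0}\frac{g_k\xi^k}{1-p\lambda^k}.
\]
Both are holomorphic near $(0,1/4)$, because the denominators are bounded away
from zero. Moreover, $G(0)=1$ and $G(\lambda\xi)=g(S(\xi))G(\xi)$. Thus
\eqref{eq:functional} shows that $H(\xi)=G(\xi)F(S(\xi))-A(\xi)$ satisfies
$H(\xi)=pH(\lambda\xi)$.

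Fix a sufficiently negative $y_*$ and consider the rectangle
$y_*-2\le\Re y\le y_*$, $|\Im y|\le5\pi/(6\log4)$. For $q=1/4$, the map
$y\mapsto S(\lambda^y)$ sends it to a compact subset of $\Omega$. So
$(S(\lambda^y),q)\in\mathcal A$ on this rectangle for all $q$ near $1/4$. The same
then holds on the half-strip to its left, because $\phi$ acts as $y\mapsto y+1$.
Consequently, $\omega(y)=p^yH(\lambda^y)$ extends to a $1$-periodic function on
the whole strip, holomorphic in $(y,q)$. As $p^{-y}=(\lambda^y)^{\alpha-1}$,
\begin{equation}\label{eq:singular}
 F(S(\xi))=\frac{A(\xi)+\xi^{\alpha-1}\omega(\log_\lambda\xi)}{G(\xi)}
\end{equation}
whenever $\xi$ is small and $\log_\lambda\xi=\log\xi/\log\lambda$ lies in the strip.

\emph{Extracting coefficients.} Let $\varepsilon>0$ be a small constant, and let
$\tau$ lie in a small fixed neighborhood of $0$ with
$|\Im\tau|\le\varepsilon/\log n$. For $1/(2n)\le|\xi|\le1$ and
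$|\arg\xi|\le3\pi/4$, we then have $|\Im\log_\lambda\xi|\le4\pi/(5\log4)$. In this
smaller strip, $\omega$ and each of its derivatives are bounded.

We write $z=e^{-x}=S(\xi)$, so that $\xi=x+O(x^2)$. For a small fixed $\eta>0$, let
$\mathcal H_n$ consist of the segments $\arg x=\pm2\pi/3$, $1/n\le|x|\le2\eta$,
joined by the arc $|x|=1/n$, $|\arg x|\le2\pi/3$, and oriented upwards. Extend it
by vertical segments to $-\eta\pm i\pi$. On this path and to its right, for
$|\Im x|\le\pi$, we have $(e^{-x},q)\in\mathcal A$. For small $|x|$ this was just
shown, and otherwise it follows by compactness. So $2\pi if_n$ is the integral of
$F(e^{-x})e^{nx}$ along the path.

The vertical segments contribute $O(e^{-\eta n})$, and so does the holomorphic term
$A/G$ in \eqref{eq:singular}. The other term is
$x^{\alpha-1}\omega(\log_\lambda x)+O(|x|^{\Re\alpha})$. Therefore, uniformly in
$\tau$,
\begin{equation}\label{eq:hankel}
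 f_n=\frac1{2\pi i}\int_{\mathcal H_n}x^{\alpha-1}\omega(\log_\lambda x)e^{nx}\,dx
 +O(n^{-\Re\alpha-1}).
\end{equation}
For real $\tau$, the two segments can be extended to infinity with an
exponentially small error. Rescaling $x$ and comparing with
Proposition~\ref{prop:periodic} identifies
\[
 \psi_q(y)=\frac1{2\pi i}\int_{\mathcal H}x^{\alpha-1}
 \omega(\log_\lambda x-y)e^x\,dx,
\]
where $\mathcal H$ is the resulting fixed Hankel contour. This proves the
smoothness claim.

\emph{Differentiation.} At $\tau=0$, the $r$th derivative of the integrand in
\eqref{eq:hankel} is $O_r(|x|^{1/2}(1+|\log x|)^r|e^{nx}|)$, also on the extended
segments. So the segments can be extended in these derivatives as well. For the
error term we use Cauchy's estimate on the circle $|\tau|=\varepsilon/\log n$,
where $n^{-\Re\alpha}\asymp n^{-3/2}$. At $\tau=0$, this gives
\[
 \frac{d^r}{d\tau^r}f_n=\frac{d^r}{d\tau^r}\big(n^{-\alpha}\psi_q(Y)\big)
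 +O_r(n^{-5/2}\log^rn),
\]
and the main term is $O_r(n^{-3/2}\log^rn)$. Since $f_n\asymp n^{-3/2}$, the $r$th
derivatives of $\log f_n$ and $\log(n^{-\alpha}\psi_q(Y))$ differ by
$O_r(n^{-1}\log^rn)$. Together with $n^{-\alpha}=n^{-2}2^Y$ and \eqref{eq:mgf},
this proves \eqref{eq:cumulants}.

Finally, $q'=q(1-2q)/(2(1-q))$. At $\tau=0$, the first two derivatives of
$-\log(1-2q)$ are therefore $1/3$ and $4/27$, and those of $\log(1/q)$ are $-1/3$
and $2/27$. Hence
\[
 Y'=\frac{\log_4n}{6\log2},\qquad
 Y''=\Big(\frac1{18\log^22}-\frac1{27\log2}\Big)\log_4n.
\]
As $\psi_{1/4}$ is constant, all pure $x$-derivatives of
$\log\psi_{q(\tau)}(x)$ vanish at $\tau=0$. Comparing the case $r=1$ with
\eqref{eq:mean} shows that
$\partial_\tau\log\psi_{q(\tau)}(x)|_{\tau=0}=\delta(x)+c_*-1$. The case $r=2$ now
reads
\[
 \V X_n=\frac{4n}{27}+Y''\log2+2Y'\delta'(\log_4n)+\delta_2(\log_4n)
 +O\Big(\frac{\log^2n}{n}\Big),
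\]
which is \eqref{eq:variance}.
\end{proof}

\end{document}
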